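\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Wild elliptic fibers and functions on the universal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmermann identified the torsion in $H^1(X,\OO_X)$, for suitable elliptic and abelian fibrations $X$ over a complete discrete valuation ring, with a Galois cohomology group $H^1(G,R')$. We give a short proof of this theorem, including the freeness statements needed to apply it. Ordinary and multiplicative reduction are treated by one argument, based on the formal functions on the universal \'etale covering of $X$. It needs no classification of torsors or fibers, no birational invariance and none of Raynaud's results on the Picard functor.
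\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In positive residue characteristic, the sheaf $R^1f_\ast\OO_X$ of an elliptic fibration $f\colon X\to S$ can have torsion. The fibers at which this happens are called \emph{wild}. The structure of the torsion is a local question, so let $S=\Spec(R)$, where $R$ is a complete discrete valuation ring with field of fractions $K$ and separably closed residue field $k$.

A \emph{fibration} is a proper morphism $f\colon X\to S$ with $X$ normal and integral and $H^0(X,\OO_X)=R$. It is \emph{abelian} if $X$ is regular and $X_K$ is a torsor under an abelian variety $A_K$, and \emph{elliptic} if moreover $\dim A_K=1$. Consider the finite separable extensions of $K$ such that the normalized base change of $X$ to their ring of integers is \'etale over $X$. Their composite $M$ is the \emph{maximal base field}. Let $R'$ be the integral closure of $R$ in $M$, and $X'$ the normalization of $X\otimes_RR'$. We prove:

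\begin{thm*}
(See \ref{Prop:BaseField}, \ref{Thm:Torsion} and \ref{Thm:Free}) Let $f\colon X\to S$ be a fibration. Then $M/K$ is finite and Galois, say with group $G$. If $H^1(X',\OO_{X'})$ is free, there is a canonical isomorphism
\[
H^1(X,\OO_X)_{\mathrm{tors}}\simeq H^1(G,R').
\]
If $f$ is abelian, then $H^1(X',\OO_{X'})$ is free in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $X_K(M)\neq\varnothing$;
\item $f$ is elliptic and the reduction of $A_K$ is good and ordinary;
\item $f$ is elliptic and the reduction of $A_K$ is multiplicative.
\end{enumerate}
\end{thm*}

This is the main result of Zimmermann \cite{Z}, Theorems~2.4, 3.1 and~3.3, with three hypotheses removed: separability of $K(X)/K$, good reduction in (i), and $k$ algebraically closed in (ii).

In \cite{Z}, the properties of $M$ are taken from Mitsui \cite{M}, and the isomorphism comes from a Hochschild--Serre spectral sequence. Most of the work lies in the freeness, which is proved case by case. All three cases use birational invariance of $H^1(\OO)$. Case (iii) also uses the splitting fields of torsors under Tate curves (\cite{LLR}, Proposition~8.3) and Raynaud's criterion for cohomological flatness (\cite{R}, Th\'eor\`eme~8.2.1). Case (ii) uses models that are quotients of abelian schemes (\cite{LLR}, Proposition~8.1), results on period and index, and Raynaud's determination of the cohomologically flat torsors (\cite{R}, Th\'eor\`eme~9.4.1).

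None of these results is used below. In Section~\ref{Sec:Basics}, we bound the dimension of the space of functions on the closed fiber, uniformly over all \'etale coverings of $X$. In Section~\ref{Sec:Covers}, we deduce the finiteness of $M$, identify the torsion, and prove a criterion: $H^1(X',\OO_{X'})$ is free as soon as $H^1(\OO)$ of the closed fiber vanishes in the limit over all \'etale coverings. In Section~\ref{Sec:Appl}, we check this criterion by pulling back coverings from a Weierstrass model.

Two ideas come from earlier work. The proof of Lemma~\ref{Lem:Bound}(a), which raises a section to a power and divides by a power of the uniformizer, is the argument of Gabber and Lodh \cite{GL}, Section~3. Case (i) is a special case of their Theorem~3, which extends Raynaud's criterion. The use of Artin--Schreier coverings to make wild fibers tame goes back to Katsura and Ueno \cite{KU}, Section~6, in equal characteristic. The step that we have not found in the literature is the criterion, Proposition~\ref{Prop:Criterion}.

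\section{Basics and functions on the closed fiber}\label{Sec:Basics}

The first subsection fixes notation and lists the general facts we use. The second proves the uniform bound.

\subsection{Notation and standard facts}

Let $\pi\in R$ be a uniformizer and $p\ge0$ the characteristic of $k$. Fix a fibration $f\colon X\to S$ with function field $F$. For a scheme $Y$ over $S$, we abbreviate
\[
H^i(Y)=H^i(Y,\OO_Y),\qquad Y_n=Y\otimes_RR/\pi^n,
\]
so $Y_1$ is the closed fiber. A \emph{covering} is a finite \'etale surjection with connected source.

A covering $Y$ of $X$ is normal, integral, and proper and flat over $S$. It is regular if $X$ is. By properness and normality, $H^0(Y)$ is finite over $R$ and is the integral closure of $R$ in $K(Y)$. It is therefore a complete discrete valuation ring, and $Y_1$ is connected by Zariski's connectedness theorem. Multiplication by $\pi$ on $\OO_Y$ gives an exact sequence
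\begin{equation}\label{Eq:Basic}
0\longrightarrow H^0(Y)/\pi\longrightarrow H^0(Y_1)\longrightarrow H^1(Y)[\pi]\longrightarrow0.
\end{equation}
Hence $H^1(Y)$ is free, over $R$ or equivalently over $H^0(Y)$, if and only if the map $H^0(Y)\to H^0(Y_1)$ is surjective.

We use the following standard results.
\begin{enumerate}[(A)]
\item \emph{Galois theory} (\cite{SGA1}, Expos\'e~V). Inside a separable closure of $F$, the function fields of the coverings of $X$ are the finite subextensions of a Galois extension $\tilde F/F$. Each covering is the normalization of $X$ in its function field. We index coverings by these subextensions, and write $\Pi=\Gal(\tilde F/F)$ and $\Pi_Y=\Gal(\tilde F/K(Y))$.
\item \emph{Galois descent} (\cite{SGA1}, Expos\'e~VIII). If $q\colon Z\to Y$ is a Galois covering with group $\Gamma$ and $\FF$ is quasi-coherent on $Y$, then $H^0(Y,\FF)=H^0(Z,q^\ast\FF)^\Gamma$.
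\item \emph{Formal functions and lifting} (\cite{EGA}, 4.1.5, and \cite{SGA1}, IX.1.10). If $W$ is proper over $S$, then $H^0(W)=\varprojlim H^0(W_n)$, and restriction is an equivalence between finite \'etale schemes over $W$ and over $W_1$.
\item \emph{Purity} (\cite{SGA1}, X.3.3). If $X$ is regular and the open set $U\subset X$ contains all points of codimension at most one, then restriction is an equivalence between finite \'etale schemes over $X$ and over $U$.
\end{enumerate}

\subsection{A uniform bound}

Write $\dv(\pi)=mD$ on $X$, where the coefficients of the Weil divisor $D$ have greatest common divisor one. Let $D_Y$ be the preimage of $D$ in a covering $Y$, viewed as the closed subscheme with ideal $\OO_Y(-D_Y)$. As $Y\to X$ is \'etale and surjective, the same coefficients occur in $D_Y$ as in $D$. The sheaves
\[
\N_i=\OO_Y(-iD_Y)/\OO_Y(-(i+1)D_Y),\qquad 0\le i<m,
\]
are the graded pieces of a filtration of $\OO_{Y_1}$. Their formation commutes with pullback to further coverings.

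\begin{lem}\label{Lem:Bound}
Put $\kappa=H^0(D)$ and let $Y$ be a covering of $X$.
\begin{enumerate}[\upshape(a)]
\item Every non-zero global section of $\N_i$ defines an isomorphism $\OO_{D_Y}\simeq\N_i$.
\item The ring $\kappa$ is a finite field extension of $k$, and $H^0(D_Y)=\kappa$.
\item We have $\dim_kH^0(Y_1)\le m[\kappa:k]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $D_Y=\sum d_jC_j$ with prime divisors $C_j$, and put $w_j=\operatorname{ord}_{C_j}/d_j$, so that $w_j(\pi)=m$. Represent the section by $s_\alpha\in H^0(U_\alpha,\OO_Y(-iD_Y))$ on finitely many open sets $U_\alpha$ covering $D_Y$. Let $\lambda$ be the least value of $w_j(s_\alpha)$ over all pairs such that $C_j$ meets $U_\alpha$. Since the section is non-zero, $i\le\lambda<i+1$.

Write $\lambda/m=a/c$ with integers $a\ge0$ and $c>0$. The function $u_\alpha=s_\alpha^c/\pi^a$ has no poles on $U_\alpha$, so it is regular by normality. If $C_j$ meets $U_\alpha\cap U_\beta$, then $w_j(s_\alpha-s_\beta)\ge i+1>\lambda$, and hence $w_j(u_\alpha-u_\beta)>0$. So the $u_\alpha$ glue to a function on $(D_Y)_{\mathrm{red}}$, which is non-zero by the choice of $\lambda$. This scheme is proper, reduced and connected, so the function is invertible.

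It follows that $\dv(s_\alpha)=\lambda D_Y$ near $D_Y\cap U_\alpha$, for every $\alpha$. In particular all $\lambda d_j$ are integers, so $\lambda$ is an integer and $\lambda=i$. Thus the $s_\alpha$ are local equations of $iD_Y$, which proves (a).

(b) By (a) with $i=0$, the finite $k$-algebra $H^0(D_Y)$ is a field. It is purely inseparable over $k$, so it has no non-trivial $k$-automorphisms. If $Y$ is Galois over $X$, descent gives $H^0(D_Y)=\kappa$. The general case follows by passing to a Galois closure.

(c) By (a) and (b), each $H^0(Y,\N_i)$ is zero or isomorphic to $\kappa$.
\end{proof}

\section{The maximal base field and the universal covering}\label{Sec:Covers}

We first recover from the bound the properties of $M$ that we need. For $F/K$ separable they are due to Mitsui \cite{M}, Section~4.

\begin{prop}\label{Prop:BaseField}
The field $M$ is the algebraic closure of $K$ in $\tilde F$. It is finite and Galois over $K$, and $X'\to X$ is a Galois covering with group $G=\Gal(M/K)$. Every covering $Y$ of $X'$, including $X'$ itself, has $H^0(Y)=R'$.
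\end{prop}

\begin{proof}
Let $L$ be the algebraic closure of $K$ in $\tilde F$. For a covering $Y$ of $X$, the field $L\cap K(Y)$ is the field of fractions of $H^0(Y)$. Its degree over $K$ is $\dim_kH^0(Y)/\pi$, which is at most $m[\kappa:k]$ by \eqref{Eq:Basic} and Lemma~\ref{Lem:Bound}. As $L$ is the directed union of these fields, it is finite over $K$. The group $\Pi$ acts on $L$ with fixed field $L\cap F=K$, so $L/K$ is Galois.

Consequently $F\otimes_KL=FL\subset\tilde F$ is Galois over $F$ with group $\Gal(L/K)$. By (A), the normalization of $X$ in $FL$ is a Galois covering with this group. It is the normalized base change of $X$ to the ring of integers of $L$, so $L\subset M$. Conversely, every extension of $K$ occurring in the definition of $M$ embeds into the function field of a covering, hence into $L$. Thus $M=L$. Finally, if $Y$ covers $X'$, then $M\cap K(Y)=M$, so $H^0(Y)=R'$.
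\end{proof}

The proof also shows that $M$ is the composite of the fields of fractions of the rings $H^0(Y)$. This is the definition by Stein factorizations used in \cite{Z}, Section~2.

\begin{thm}\label{Thm:Torsion}
If $H^1(X')$ is free, then the torsion submodule of $H^1(X)$ is canonically isomorphic to $H^1(G,R')$.
\end{thm}

\begin{proof}
For a covering $Y$ of $X$, put $Q(Y)=H^0(Y,\OO_Y\otimes_RK/R)$. Tensoring $\OO_Y$ with $0\to R\to K\to K/R\to0$ and taking cohomology gives an exact sequence
\[
0\longrightarrow H^0(Y)\longrightarrow H^0(Y)\otimes_RK\longrightarrow Q(Y)\longrightarrow H^1(Y)_{\mathrm{tors}}\longrightarrow0.
\]
For $Y=X'$ it shows $Q(X')=M/R'$, so $Q(X)=(M/R')^G$ by descent. For $Y=X$ it then shows that $H^1(X)_{\mathrm{tors}}$ is the cokernel of $K\to(M/R')^G$. This cokernel is $H^1(G,R')$, by the cohomology sequence of $0\to R'\to M\to M/R'\to0$ and the additive Hilbert~90, $H^1(G,M)=0$.
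\end{proof}

We now turn to freeness. By \eqref{Eq:Basic}, the task is to lift functions from the closed fiber. We lift them one order at a time, passing to a larger covering whenever there is an obstruction. The uniform bound then forces a single covering to work for all orders.

\begin{prop}\label{Prop:Criterion}
Assume that $\varinjlim_YH^1(Y_1)=0$, where $Y$ runs through the coverings of $X$. Then $H^1(X')$ is free.
\end{prop}

\begin{proof}
Consider the $R$-algebras
\[
B_n=\varinjlim_YH^0(Y_n),\qquad B=\varprojlim_nB_n.
\]
The maps in the direct limit are injective. The group $\Pi$ acts on $B_n$ with open stabilizers, and $B_n^{\Pi_Y}=H^0(Y_n)$ by descent.

\emph{The algebra $B$ is finite and free over $R$.} By flatness, there are exact sequences
\[
0\to\OO_{Y_1}\xrightarrow{\pi^n}\OO_{Y_{n+1}}\to\OO_{Y_n}\to0,\qquad
0\to\OO_{Y_n}\xrightarrow{\pi}\OO_{Y_{n+1}}\to\OO_{Y_1}\to0.
\]
The first one and the assumption show that $B_{n+1}\to B_n$ is surjective. Hence so is $B\to B_n$. The second one gives exact sequences $0\to B_n\to B_{n+1}\to B_1$, and in the limit we obtain
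\[
0\longrightarrow B\xrightarrow{\ \pi\ }B\longrightarrow B_1\longrightarrow0.
\]
So $B$ is torsion-free, and $B/\pi B=B_1$ is finite-dimensional by Lemma~\ref{Lem:Bound}(c). Moreover $B$ is $\pi$-adically separated, because $\pi^nB_n=0$. As $R$ is complete, lifts of a basis of $B_1$ generate $B$, by successive approximation.

\emph{The algebra $B$ is reduced.} Let $b=(b_n)\in B$ satisfy $b^2=0$. The element $b_{2n}$ lies in some $H^0(Y_{2n})$. If $g$ is a local lift of it to $\OO_Y$, then $\pi^{2n}$ divides $g^2$, so $\pi^n$ divides $g$ by normality. Thus $b_n=0$ for all $n$.

It follows that $B\otimes_RK$ is a finite product of finite field extensions of $K$, and so has only finitely many $K$-automorphisms. Hence the kernel of the action of $\Pi$ on $B$ has finite index. This kernel is the intersection of the stabilizers of all elements of all $B_n$, so it is closed, and therefore open. Choose a covering $Y$ of $X'$ such that $\Pi_Y$ lies in it. Then $B_n=H^0(Y_n)$ for all $n$, and
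\[
B=H^0(Y)=R'
\]
by (C) and Proposition~\ref{Prop:BaseField}. So the composite $R'\to H^0(X'_1)\hookrightarrow B_1$ is surjective. Its first map is then surjective too, and $H^1(X')$ is free by \eqref{Eq:Basic}.
\end{proof}

\section{Application to ordinary and multiplicative reduction}\label{Sec:Appl}

It remains to prove the following statement.

\begin{thm}\label{Thm:Free}
Let $f\colon X\to S$ be an abelian fibration. Assume that $X_K(M)\neq\varnothing$, or that $f$ is elliptic and $A_K$ has ordinary good or multiplicative reduction. Then $H^1(X')$ is free.
\end{thm}

Now $X$ is regular, so $D$ is a Cartier divisor. Locally on $X$ we can write $\pi=ug^m$, with $u$ a unit and $g$ an equation of $D$.

\subsection{The cases of a rational point and of characteristic zero}

These two cases follow directly from the bound.

\begin{proof}[Proof of Theorem~\ref{Thm:Free} if $X_K(M)\neq\varnothing$]
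By Proposition~\ref{Prop:BaseField}, the scheme $X'$ is a regular fibration over $\Spec(R')$. It has a section by properness. So it suffices to show that $H^1(X)$ is free for every regular fibration $X\to S$ with a section. Pulling back $\pi=ug^m$ along the section shows $m=1$, so $X_1=D$. The section also gives a $k$-algebra map from the field $\kappa$ to $k$. Hence $H^0(X_1)=\kappa=k$, and \eqref{Eq:Basic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Free} if $p=0$]
Locally on $X$, adjoining an $m$-th root of $\pi$ to $F$ amounts to adjoining an $m$-th root of the unit $u$, which is \'etale. So $M$ contains an $m$-th root of $\pi$, and $\dim_kR'/\pi R'\ge m$. On the other hand $\kappa=k$, so $\dim_kH^0(X'_1)\le m$ by Lemma~\ref{Lem:Bound}. Again \eqref{Eq:Basic} applies.
\end{proof}

\subsection{The case of ordinary or multiplicative reduction}

Assume now that $p>0$, that $f$ is elliptic, and that $A_K$ has ordinary good or multiplicative reduction. The reduction type enters only through the next lemma.

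\begin{lem}\label{Lem:Cover}
Every covering $Y$ of $X$ has a Galois covering $Z\to Y$ of degree $p$.
\end{lem}

\begin{proof}
Let $W\subset\mathbb P^2_R$ be a minimal Weierstrass model of $A_K$. It is normal, and $W_1$ is an ordinary elliptic curve or a nodal cubic. As $k$ is separably closed, $W_1$ has a Galois covering of degree $p^r$ for every $r\ge1$. In the first case, take the iterated Verschiebung. In the second, $W_1$ is a projective line with two rational points identified, and we take a cycle of $p^r$ projective lines. By (C), this covering lifts to a Galois covering $V\to W$. The scheme $V$ is normal and connected, hence integral.

Choose a closed point $P\in X_K$, of degree $d$. The rule $x\mapsto\OO(dx-P)$ defines a morphism from $X_K$ to its Jacobian $A_K$. Geometrically it is multiplication by $d$ up to translation, so $[F:K(W)]=d^2$. By the valuative criterion of properness, it extends to a morphism $U\to W$, where the open set $U\subset X$ contains all points of codimension one.

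A connected component of $U\times_WV$ is a Galois covering of $U$ whose function field is a composite $E=F\cdot K(V)$. Its degree divides $p^r$ and is at least $p^r/d^2$. By purity it extends to $X$, so we may take $E\subset\tilde F$. Choose $r$ with $p^r/d^2>[K(Y):F]$. Then $E\cdot K(Y)$ is Galois over $K(Y)$, and its group is a non-trivial $p$-group. A quotient of order $p$ defines $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Free} in the remaining cases]
We check the assumption of Proposition~\ref{Prop:Criterion}. Direct limits are exact, so it suffices to show $\varinjlim_YH^1(Y,\N_i)=0$ for each $i$. Let $Y$ be a covering of $X$, and let $Z\to Y$ be as in Lemma~\ref{Lem:Cover}. We claim that $H^1(Y,\N_i)\to H^1(Z,\N_i)$ is zero.

The sheaf $\N_i$ is invertible on the curve $D_Y$. Its $m$-th power is trivial, so it has degree zero, that is, $\chi(\N_i)=\chi(\OO_{D_Y})$. Therefore
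\[
m\,\chi(\OO_{D_Y})=\chi(\OO_{Y_1})=\chi(\OO_{Y_K})=0,
\]
by flatness and because $Y_K$ is \'etale over a smooth curve of genus one. So $\chi(\N_i)=0$. If $H^0(Y,\N_i)=0$, then $H^1(Y,\N_i)=0$ and the claim holds. Otherwise $\N_i\simeq\OO_{D_Y}$ by Lemma~\ref{Lem:Bound}(a), and we must show that $H^1(D_Y)\to H^1(D_Z)$ is zero.

Since $H^0(D_Y)=\kappa$ and $\chi(\OO_{D_Y})=0$, the space $H^1(D_Y)$ has dimension one over $\kappa$. The map $x\mapsto x^p-x$ is surjective on the separably closed field $\kappa$. So the Artin--Schreier sequence on the $k$-scheme $D_Y$ gives an injection
\[
H^1_{\text{\'et}}(D_Y,\ZZ/p\ZZ)\hookrightarrow H^1(D_Y),
\]
compatible with pullback. The $\ZZ/p\ZZ$-torsor $D_Z\to D_Y$ is non-trivial, because $D_Z$ is connected. Its class therefore spans $H^1(D_Y)$ over $\kappa$. A torsor becomes trivial on its own total space, so this class vanishes in $H^1(D_Z)$. This proves the claim, and with it the theorem of the introduction.
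\end{proof}

\begin{rem}
The introduction of \cite{Z} also states a result on tame base change, which is independent of the theorem above. Let $X$ be an abelian fibration, $L/K$ a finite Galois extension whose group $\Gamma$ has order invertible in $R$, and $V$ a regular proper model of $X_L$. The assertion is that $H^1(X)=H^1(V)^\Gamma$.

For this we do use birational invariance, as \cite{Z} does, but no assumption on the reduction type. By \cite{IY}, Corollary~1.4 (see also the work of Lodh cited there), a proper birational morphism $\varphi$ from a normal scheme to a regular one has $R^1\varphi_\ast\OO=0$. It therefore induces an isomorphism on $H^1(\OO)$.

By Chow's lemma, choose a birational morphism $V^\ast\to V$ with $V^\ast$ integral and projective over $S$. Map $\Spec(FL)$ to the product $X\times\prod_{\gamma\in\Gamma}V^\ast$ over $S$, twisting the map to each factor $V^\ast$ by its index $\gamma$. Let $Z$ be the normalization of the closure of the image. Then $Z$ is projective over $X$ and $\Gamma$ acts on it over $X$, so $Z/\Gamma$ exists. The morphisms $Z\to V$ and $Z/\Gamma\to X$ are proper and birational with normal source. Since taking $\Gamma$-invariants is exact,
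\[
H^1(X)=H^1(Z/\Gamma)=H^1(Z)^\Gamma=H^1(V)^\Gamma.
\]
\end{rem}

\end{document}
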